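\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\fie}{\varphi}
\newcommand{\ra}{\rightarrow}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\ci}{ci}
\DeclareMathOperator{\divi}{div}

\title[Complete intersection models]{On the singularities of hypersurface and complete intersection models of a variety}
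\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every $c$ and in every dimension, there are smooth projective varieties which are not birational to any normal complete intersection of codimension at most $c$. The result has a sharp form: a very general complete intersection of codimension $r$ and large degrees receives no nonconstant rational map from a normal complete intersection of codimension less than $r$.

For hypersurfaces we prove more than the failure of normality. For every $\e>0$ there are varieties all of whose hypersurface models have sectional geometric genus at most $\e d^2$, where $d$ is the degree of the model; thus the double locus always has almost the largest possible degree. For sufficiently ample divisors in a fixed variety $W$ we give an asymptotically sharp bound, in terms of the covering gonality of $W$.
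\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and known results on normal models}

Let $X$ be a smooth complex projective variety of dimension $n\geq 1$. By a general projection $X$ is birational to a hypersurface $Y\subset \PP^{n+1}$, which as a rule is singular in codimension one. If $d$ is the degree of $Y$ and $g(Y)$ is the geometric genus of a general plane section, then
$$ g(Y)\leq \tfrac12 (d-1)(d-2),$$
with equality exactly when $Y$ is normal. When the singularities are ordinary, the difference between the two sides is the degree of the double locus.

One can try to improve the model either by making the double locus small, or by allowing more equations.

\begin{defin}
We denote by $\ci(X)$ the least codimension of a normal complete intersection in a projective space which is birational to $X$, setting $\ci(X)=\infty$ if there is none.

The {\bf genus ratio} of an integral hypersurface $Y$ of degree $d$ is $\rho(Y):=2g(Y)/d^2<1$. We let $\rho_{\max}(X)$ be the supremum of $\rho(Y)$ over the hypersurfaces $Y$ birational to $X$.

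We say that $Y$ {\bf dominates} $X$ if there is a dominant rational map $Y\dra X$. Here the dimension of $Y$ is arbitrary.
\end{defin}

\begin{question}\label{q1}
Can $\ci(X)$ be arbitrarily large, for varieties of a given dimension? If $X$ is itself a smooth complete intersection, can the number of equations be lowered by allowing normal singularities?
\end{question}

\begin{question}\label{q2}
How small can $\rho_{\max}(X)$ be? In other words, how large can the double locus be forced to be?
\end{question}

Until very recently it was not known whether every surface is birational to a normal surface in $\PP^3$. Nakamura and Umezu \cite{NU} excluded normal quintic models for abelian surfaces. Chen, Lazarsfeld and Moretti \cite{CLM} constructed normal models of higher degree for some abelian surfaces, and pointed out the problem of finding obstructions.

Surfaces without a normal model in $\PP^3$ were then exhibited in \cite{N}. In Remark 2.3 of that paper it is suggested that the method of \cite[Exercise 4.12]{Laz} should also produce surfaces having no model as a complete intersection with isolated singularities in a fixed projective space.

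In this paper we answer Questions \ref{q1} and \ref{q2}, in all dimensions, and for dominant maps as well as for birational ones. In particular the expectation of \cite{N} is confirmed. The following class of varieties will be used throughout.

\begin{defin}\label{positive}
Let $t\geq 3$ be an integer and let $m>0$. A smooth projective variety $X\subset \PP^N$ of positive dimension, with hyperplane class $H$, is {\bf $(t,m)$-positive} if it is set theoretically an intersection of hypersurfaces of degree $\leq t$, and $K_X-mH$ is pseudoeffective.
\end{defin}

For instance a smooth $n$-dimensional complete intersection of $r>n+1$ quadrics is $(3,r-n-1)$-positive. Our first two results concern Question \ref{q1}.

\bigskip

{\bf Theorem \ref{codim}.}
{\em If a normal complete intersection of codimension $c$ dominates a $(t,m)$-positive variety, then $c>m(t-1)/t^2$.}

\bigskip

{\bf Theorem \ref{sharp}.}
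{\em Let $X\subset\PP^N$ be a very general complete intersection of $r<N$ hypersurfaces, all of degree at least $2r(N+r^2)$. Then every rational map to $X$ from a normal complete intersection of codimension less than $r$ is constant. In particular $\ci(X)=r$.}

\bigskip

When the $r$ degrees are all equal, and at least $2r+n+1$, the equality $\ci(X)=r$ holds for every smooth $X$ (Corollary \ref{equal}).

The absence of a normal hypersurface model only says that the double locus is never empty. The next theorem shows that the double locus can be forced to absorb almost all of the arithmetic genus of the plane section, however large the degree of the model is.

\bigskip

{\bf Theorem \ref{maximal}.}
{\em Given $t\geq 3$ and $\e>0$ there is $m_0$ such that, if $X$ is $(t,m)$-positive with $m\geq m_0$, then every integral hypersurface $Y$ dominating $X$ satisfies $g(Y)\leq \e\,(\deg Y)^2$.}

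\bigskip

The same method gives exact asymptotic values.

\bigskip

{\bf Theorem \ref{limit}.}
{\em Let $W$ be a smooth projective variety of dimension $n+1\geq 2$ and covering gonality $k$. Let $A$ be ample on $W$, and let $X_b\in|bA|$ be very general. Then $\limsup_{b\to\infty}\rho_{\max}(X_b)\leq 1/k$. If $A$ is the pull back of the hyperplane class under a finite morphism $W\ra\PP^{n+1}$ of degree $k$, then $\lim_{b\to\infty}\rho_{\max}(X_b)=1/k$.}

\bigskip

As in \cite{N}, we begin by restricting the given map to a curve section $D$ of the model; the positivity of $K_X$ makes the degree of this restriction small.

For complete intersections we then use the extension of pencils of small degree from a curve to a surface. This is due to Serrano \cite{Ser}, and the proof through Bogomolov instability to Reider \cite{Rei}; it was applied to complete intersection curves in \cite{Laz} and \cite{HLU}. We turn it into a descent which removes one equation at a time, keeping track of which equations of $X$ survive.

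For a very singular plane curve, functions of small degree need not have extensions of small degree to the plane. Our main new tool, Proposition \ref{cover}, says that they extend to a finite \emph{covering} of the plane, whose degree is bounded essentially by the inverse of the genus ratio. Its proof uses Castelnuovo's bound to force the curve to lie on a surface, in the spirit of Halphen's theory, together with a Liouville inequality for heights.

We do not obtain a variety with $\ci(X)=\infty$, and our results say nothing about K3 and abelian surfaces, for which the question raised in \cite{N} remains open.

\section{Curves through a very general point}

We work over $\CC$. Varieties are reduced and irreducible, and smooth curves are projective and connected. For a morphism $f:D\ra\PP^N$ from a smooth curve we set $\deg f:=\deg f^*\hol(1)$.

\subsection{Lower bounds for the genus}
We call a subset of a variety {\bf meagre} if it is a countable union of proper closed subsets. The following lemma is well known.

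\begin{lemma}\label{genus}
Let $X\subset\PP^N$ be a smooth projective variety with $K_X-mH$ pseudoeffective. There is a meagre subset $\Xi\subset X$ such that
$$2g(D)-2\geq m\deg f$$
for every nonconstant morphism $f:D\ra X$ from a smooth curve with $f(D)\not\subset\Xi$.
\end{lemma}

\begin{proof}
The nonconstant morphisms from smooth curves to $X$ belong to countably many families $F:\sD\ra X$, where $\sD\ra T$ is a smooth projective family of curves over a smooth variety. Let $\Xi$ be the union of the closures of the images of those $F$ which are not dominant.

If $f(D)\not\subset\Xi$, then $f$ belongs to a family with $F$ dominant. Both sides of the inequality are constant in the family. Replacing $T$ by a suitable smooth subvariety we may assume that $F$ is dominant and generically finite, so that $K_{\sD}=F^*K_X+R$ with $R$ effective. Restricting to a general fibre $D_0$ we get $2g(D_0)-2\geq K_X\cdot F_*D_0$. Since the curves $F(D_0)$ cover a dense subset of $X$, they have nonnegative intersection with every effective divisor, hence with $K_X-mH$.
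\end{proof}

\begin{rem}\label{section}
A subvariety contained in a meagre set is contained in one of its closed pieces. Hence, if $\Phi:Y\dra X$ is a nonconstant rational map from a projective variety, and the closure of its image is not contained in $\Xi$, then the restriction of $\Phi$ to a very general curve section of $Y$ has the same two properties.

If $Y$ is a normal complete intersection of codimension $c$, its general curve section is, by Bertini's theorem, a smooth complete intersection curve in $\PP^{c+1}$. If this curve $D$ has type $(d_1,\dots,d_c)$, then
\begin{equation}\label{adj}
2g(D)-2=(d_1+\dots+d_c-c-2)\deg D .
\end{equation}
We allow $c=0$, in which case $D=\PP^1$.
\end{rem}

For very general complete intersections there is a bound valid for all curves. It is due to Clemens \cite{Cl} for hypersurfaces and to Ein \cite{Ein1}, \cite{Ein2} in general. The following weak form is enough for us, and it is used only in Theorem \ref{sharp}.

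\begin{thm}[Clemens, Ein]\label{ein}
Let $W\subset\PP^N$ be a very general complete intersection of type $(a_1,\dots,a_j)$, $1\leq j<N$. For every nonconstant morphism $f:D\ra W$ from a smooth curve,
$$2g(D)-2\geq (a_1+\dots+a_j-2N)\deg f.$$
\end{thm}

\subsection{Abelian coverings}
Varieties as in Definition \ref{positive}, with $t$ fixed and $m$ large, lie over any given variety.

\begin{example}\label{abelian}
Let $V\subset\PP^N$ be a smooth projective variety of positive dimension, defined by equations of degree $\leq t$, where $t\geq 3$. Choose $m_1$ such that $K_V+m_1H$ is effective, and general quadratic forms $q_1,\dots,q_r$. Then
$$X:=\{(y:z)\in\PP^{N+r}\mid y\in V,\ z_i^2=q_i(y),\ i=1,\dots,r\}$$
is a smooth Galois covering $p:X\ra V$ with group $(\ZZ/2)^r$, and $K_X=p^*K_V+rH$. Therefore $X$ is $(t,r-m_1)$-positive for $r>m_1$.
\end{example}

\section{Maps of small degree from complete intersection curves}

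\subsection{Extending one function}
Let $S$ be a smooth projective surface and let $D\subset S$ be a smooth curve with $D^2>0$; in particular $D$ is nef. For a rational function $u$ on $S$ with polar divisor $(u)_\infty$ we set $h(u):=D\cdot (u)_\infty$, with $h(0):=0$. Clearly $h(u+v)\leq h(u)+h(v)$. Since the divisors of zeros and of poles are linearly equivalent,
\begin{equation}\label{vanish}
u|_D=0,\quad h(u)<D^2\quad\Longrightarrow\quad u=0 .
\end{equation}

The next lemma is a form of the extension theorem of Serrano and Reider. We give the proof because we need the constant.

\begin{lemma}\label{pencil}
Let $0<\theta<\frac12$, and let $\fie$ be a rational function on $D$ of degree at most $\theta(1-\theta)D^2$. Then $\fie$ is the restriction of a rational function $u$ on $S$ with $h(u)\leq\theta D^2$.
\end{lemma}

\begin{proof}
We may assume that $\fie$ is not constant. Write $\fie=\sigma_1/\sigma_0$, where $\sigma_0,\sigma_1$ generate a line bundle $\mathcal A$ on $D$ of degree $\deg\fie$. The kernel $E$ of $(\sigma_0,\sigma_1):\hol_S^2\ra \mathcal A$ is a vector bundle of rank two with $c_1(E)=-D$ and $c_2(E)=\deg\fie<D^2/4$. By Bogomolov's instability theorem (see \cite{Laz}) there is an exact sequence
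$$0\ra\hol_S(-M)\ra E\ra \mathcal I_Z(M-D)\ra 0,$$
where $Z$ is a finite scheme, $(D-2M)^2>0$, and $D-2M$ has positive intersection with ample divisors. The index theorem gives $(D-2M)\cdot D>0$, that is, $x:=M\cdot D/D^2<\frac12$. It also gives
$$\deg\fie=c_2(E)\geq M\cdot D-M^2\geq x(1-x)D^2 .$$
Hence $x\leq\theta$.

The inclusion $\hol_S(-M)\ra\hol_S^2$ is given by two sections $s_0,s_1$ of $\hol_S(M)$, not both zero, such that $s_0\sigma_0+s_1\sigma_1=0$ on $D$. Since $M\cdot D<D^2$, no nonzero section of $\hol_S(M)$ vanishes on $D$. If $s_1$ vanished on $D$, so would $s_0$, and both would be zero. Thus $u:=-s_0/s_1$ restricts to $\fie$, and $h(u)\leq M\cdot D\leq\theta D^2$.
\end{proof}

\subsection{Removing one equation}
If $D\subset\PP^{c+1}$ is a smooth complete intersection curve, we define the {\bf slope} of a morphism $f:D\ra\PP^N$ as $\deg f/\deg D$.

\begin{prop}\label{descent}
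Let $D\subset\PP^{c+1}$ be a smooth complete intersection curve of type $d_1\leq\dots\leq d_c$, with $c\geq1$, and let $S_0$ be the surface defined by the first $c-1$ equations. Let $f:D\ra\PP^N$ have slope $e$, with $0<e<\frac29 d_c$.

Then $S_0$ is a normal variety, and $f$ extends to a rational map $\Phi:S_0\dra\PP^N$ with the following properties. If $e'$ is the slope of the restriction of $\Phi$ to a general hyperplane section $D'$ of $S_0$, a smooth complete intersection curve of type $(d_1,\dots,d_{c-1})$, then:

(i) $e\leq e'<d_c/3$ and $e'(1-e'/d_c)\leq e$;

(ii) if $ae'<d_c$, every form of degree $a$ vanishing on $f(D)$ vanishes on the image of $\Phi$.
\end{prop}

\begin{proof}
By the Jacobian criterion $S_0$ is smooth along the ample divisor $D$, so its singular locus is finite. Being a complete intersection, $S_0$ is then normal and connected, hence irreducible. Let $S\ra S_0$ be a resolution which is an isomorphism over the smooth locus, and let $L$ be the pull back of the hyperplane class. Then $D\sim d_cL$ and $\deg f=(e/d_c)D^2$. Define $\theta\in(0,\frac13)$ by $\theta(1-\theta)=e/d_c$.

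Choose coordinates such that $f=(1:\fie_1:\dots:\fie_N)$ with $\fie_i\in\CC(D)$. For $\la\in\CC^N$ the function $\fie_\la:=\sum\la_i\fie_i$ has degree at most $\deg f$. By Lemma \ref{pencil} it has an extension $u_\la$ with $h(u_\la)\leq\theta D^2$. For $z\in\CC$ the function
$$v:=u_{\la+z\mu}-u_\la-zu_\mu$$
vanishes on $D$, and $h(v)\leq3\theta D^2<D^2$. So $v=0$ by \eqref{vanish}. Therefore $u_\la=\sum\la_iu_i$, where $u_i$ extends $\fie_i$.

Put $\Phi:=(1:u_1:\dots:u_N)$, and let $M$ be the smallest effective divisor with $M\geq(u_i)_\infty$ for all $i$. Then $\Phi$ is given by a subsystem of $|M|$ without fixed components. For general $\la$ we have $M=(u_\la)_\infty$, whence
$$\deg f\leq M\cdot D\leq\theta D^2 .$$
A general $D'$ avoids the singular points of $S_0$ and the base points of the system, so that
$$e'=\frac{M\cdot L}{L^2}=d_c\,\frac{M\cdot D}{D^2}.$$
Thus $e\leq e'\leq\theta d_c$, and (i) follows because $x(1-x)$ is increasing on $[0,\frac12]$.

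If $F$ is a form as in (ii), the function $v:=F(1,u_1,\dots,u_N)$ vanishes on $D$ and has $h(v)\leq aM\cdot D=(ae'/d_c)D^2<D^2$. Hence $v=0$.
\end{proof}

\section{Varieties without normal models of small codimension}

\subsection{A numerical criterion}

\begin{thm}\label{codim}
If a normal complete intersection of codimension $c$ dominates a $(t,m)$-positive variety $X$, then
$$c>m\,\frac{t-1}{t^2}.$$
\end{thm}

\begin{proof}
Let $\Xi$ be as in Lemma \ref{genus}. By Remark \ref{section} there are a smooth complete intersection curve $D\subset\PP^{c+1}$ and a nonconstant morphism $f:D\ra X$ with $f(D)\not\subset\Xi$. It suffices to prove the inequality for the least $c$ for which such a pair exists. Lemma \ref{genus} shows that $D$ is not rational, so $c\geq1$.

Let $d_1\leq\dots\leq d_c$ be the type of $D$ and let $e$ be the slope of $f$. Lemma \ref{genus} and \eqref{adj} give $me<cd_c$. If the assertion were false, we would have
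$$\frac e{d_c}<\frac1t\Big(1-\frac1t\Big)\leq\frac29 .$$
Then Proposition \ref{descent} applies, and (i) gives $e'/d_c<1/t$. By (ii) the image of $\Phi$ lies in $X$. Its closure contains $f(D)$, so it is not contained in $\Xi$. The restriction of $\Phi$ to a very general hyperplane section of $S_0$ now contradicts the minimality of $c$.
\end{proof}

\begin{cor}\label{equal}
Let $X\subset\PP^{n+r}$ be any smooth complete intersection of $r$ hypersurfaces of the same degree $t\geq2r+n+1$, where $n,r\geq 1$. Then $X$ is not dominated by a normal complete intersection of codimension less than $r$. In particular $\ci(X)=r$.
\end{cor}

\begin{proof}
$X$ is $(t,m)$-positive with $m=r(t-1)-n-1$, and
$$m(t-1)-(r-1)t^2=t(t-2r-n-1)+r+n+1>0.\qedhere$$
\end{proof}

So $\ci$ takes every positive integer value in every dimension, and for $n\geq2$ it does so on simply connected varieties.

\subsection{Complete intersections of arbitrary type}
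If the degrees of the equations of $X$ are very different, the extension $\Phi$ need not map into $X$. We therefore follow the descent to its end, counting the equations of $X$ which are lost at each step.

\begin{thm}\label{sharp}
Let $X\subset\PP^N$ be a very general complete intersection of type $a_1\leq\dots\leq a_r$, where $1\leq r<N$ and $a_1\geq2r(N+r^2)$. Then every rational map to $X$ from a normal complete intersection of codimension $c<r$ is constant.
\end{thm}

\begin{proof}
Let $W_j$ be the intersection of the first $j$ hypersurfaces, so that $W_0=\PP^N$ and $W_r=X$. We may assume that Theorem \ref{ein} holds for each of $W_1,\dots,W_r$. Put $B:=a_1-2N\geq2r^3$.

If the statement is false, there is a nonconstant morphism $f:D\ra X$ from a smooth complete intersection curve of type $d_1\leq\dots\leq d_c$. Let $e$ be its slope, and put $s_i:=d_1+\dots+d_i$.

\smallskip
{\bf First step: the descent.}
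We construct, for $i=c,c-1,\dots$, smooth complete intersection curves $D_i$ of type $(d_1,\dots,d_i)$, integers $r_i\geq 0$, and nonconstant morphisms $f_i:D_i\ra W_{r_i}$, starting from $f_c:=f$ and $r_c:=r$. Let $e_i$ be the slope of $f_i$, and put $\alpha_i:=a_1+\dots+a_{r_i}$.

If $r_i=0$ we stop. If $r_i\geq1$, Theorem \ref{ein} and \eqref{adj} give
\begin{equation}\label{partial}
0<e_iB\leq e_i(\alpha_i-2N)<s_i .
\end{equation}
Hence $i\geq1$ and, since $s_i\leq cd_i$, we have $e_i/d_i<c/B<\frac29$. We apply Proposition \ref{descent} to $f_i$, and let $f_{i-1}$ be the restriction of $\Phi$ to $D_{i-1}:=D'$. We let $r_{i-1}$ be the number of indices $l\leq r_i$ such that $a_le_{i-1}<d_i$. These are the first $r_{i-1}$ indices, so $f_{i-1}$ maps to $W_{r_{i-1}}$ by (ii).

The process ends at an index $p\geq0$ with $r_p=0$.

\smallskip
{\bf Second step: the slope changes little.}
For $p<i\leq c$, property (i) gives $e_i\leq e_{i-1}\leq 2e_i$, and then
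$$e_i\geq e_{i-1}\Big(1-\frac{e_{i-1}}{d_i}\Big)\geq e_{i-1}\Big(1-\frac{2c}B\Big).$$
As there are at most $c$ steps,
\begin{equation}\label{slopes}
\Big(1-\frac{2c^2}B\Big)e_i\leq e\leq e_i\qquad(p\leq i\leq c).
\end{equation}

\smallskip
{\bf Third step: counting the equations.}
If $r_{i-1}<l\leq r_i$, then $a_le_{i-1}\geq d_i$, hence $ea_l/d_i\geq1-2c^2/B$ by \eqref{slopes}. Put $w_c:=1/d_c$, and $w_i:=1/d_i-1/d_{i+1}\geq0$ for $i<c$. Adding over $l=1,\dots,r$ and summing by parts, we obtain
$$r\Big(1-\frac{2c^2}B\Big)\leq e\sum_{i=p+1}^c\frac{\alpha_i-\alpha_{i-1}}{d_i}=\sum_{i=p+1}^c e\,\alpha_iw_i .$$
For $i>p$ we have $\alpha_i\geq a_1$, so $\alpha_i-2N\geq\alpha_iB/a_1$. Thus \eqref{partial} and \eqref{slopes} give $e\,\alpha_i\leq s_ia_1/B$. Since $\sum_{i=1}^cs_iw_i=c$, we conclude that
$$r(a_1-2N-2c^2)=r(B-2c^2)\leq ca_1\leq(r-1)a_1 .$$
This means $a_1\leq2r(N+c^2)$, contrary to the assumption.
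\end{proof}

\section{Maps of small degree from singular plane curves}

In this section $\Gamma\subset\PP^2$ is an integral curve of degree $d$, with arbitrary singularities. We denote by $D$ its normalization and by $g$ the genus of $D$.

\subsection{An algebraic equation for one function}
Let $\fie\in\CC(D)$ be a nonconstant function of degree $\delta$. A {\bf relation} for $\fie$ is a nonzero polynomial
$$P(x,T)=\sum_iP_i(x_0,x_1,x_2)\,T^i,$$
homogeneous in $x$, such that $P(x,\fie)=0$ on $D$. We write $y_+:=\max(y,0)$.

\begin{lemma}\label{count}
Let $a,j\geq1$ be integers. If there is no relation with $\deg_xP=a$ and $\deg_TP<j$, then
$$g\leq\sum_{i\geq1}\Big(ad+j\delta-i\,\frac{ja^2}2\Big)_+\leq\frac{(ad+j\delta)^2}{ja^2}.$$
\end{lemma}

\begin{proof}
Castelnuovo's bound \cite[Chapter III, \S2]{ACGH} says that a nondegenerate integral curve of degree $\nu$ in $\PP^s$, $s\geq2$, has geometric genus at most $\sum_{i\geq1}(\nu-1-i(s-1))_+$.

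The expressions $P(x,\fie)$ with $\deg_xP=a$ and $\deg_TP<j$ form a linear series on $D$ of degree at most $ad+j\delta$. It is birational, since it contains the series cut out by the forms of degree $a$. By assumption its dimension $s$ satisfies $s+1=j(a+1)(a+2)/2$, so $s-1\geq ja^2/2$. This gives the first inequality. The second follows by comparing the sum with an integral.
\end{proof}

We use this lemma twice: first to find a relation, and then to bound its degree in $T$ sharply.

\begin{lemma}\label{relation}
Given an integer $k\geq2$ and real numbers $\e>0$, $0<\tau<1$, there is $\eta>0$ with the following property. If
$$2g\geq\Big(\frac1k+\e\Big)d^2,\qquad\delta\leq\eta d^2,$$
then $\fie$ satisfies an irreducible relation $P$ with $\deg_xP\leq\tau d$ and $1\leq\deg_TP<k$.
\end{lemma}

\begin{proof}
Put $a:=\lceil 8k\delta/d\rceil\geq1$. From $1\leq\delta\leq\eta d^2$ we get
\begin{equation}\label{small}
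1/d\leq\sqrt\eta,\qquad a/d\leq8k\eta+\sqrt\eta .
\end{equation}
In particular $a\leq\tau d<d$ if $\eta$ is small.

For $j=8k$ the right hand side in Lemma \ref{count} is at most $(2ad)^2/(8ka^2)=d^2/(2k)<g$. So there is a relation of degree $a$ in $x$ and of degree less than $8k$ in $T$. One of its irreducible factors $P$ is again a relation. Put $J:=\deg_TP<8k$. We have $J\geq1$, because no nonzero form of degree less than $d$ vanishes on $\Gamma$.

Put $b:=\lfloor d/J\rfloor-a-1$, which is positive for small $\eta$. We claim that there is no relation $Q$ with $\deg_xQ=b$ and $\deg_TQ<J$. Indeed, $P$ is irreducible, so the resultant of $P$ and $Q$ with respect to $T$ would be a nonzero form in $x$. It would vanish on $\Gamma$ and have degree at most $J(a+b)<d$, which is absurd.

Setting $\beta:=b/d$, Lemma \ref{count} now yields
$$\frac g{d^2}\leq\sum_{i\geq1}\Big(\beta+J\eta-i\,\frac{J\beta^2}2\Big)_+ .$$
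The right hand side is a continuous function of $(\beta,\eta)$ near $(1/J,0)$, where its value is $1/(2J)$. Moreover $|\beta-1/J|\leq(a+2)/d\leq 8k\eta+3\sqrt\eta$ by \eqref{small}, and there are fewer than $8k$ possibilities for $J$. Hence, if $\eta$ is small enough in terms of $k$ and $\e$, we have $2g/d^2<1/J+\e$. Comparing with the hypothesis we get $J<k$.
\end{proof}

\subsection{Heights}
Let $K:=\CC(\PP^2)$, and let $\bar K$ be an algebraic closure. Fix a valuation ring $\hol\subset\bar K$ such that $\hol\cap K$ is the local ring of $\PP^2$ along $\Gamma$. Its residue field contains $\CC(D)$. We write $\bar u$ for the residue class of $u\in\hol$.

Let $u_1,\dots,u_s$ lie in a finite extension $K'$ of $K$, and let $\pi:S\ra\PP^2$ be the normalization of $\PP^2$ in $K'$. Let $M$ be the smallest effective Weil divisor on $S$ with $M\geq(u_i)_\infty$ for all $i$. The number
$$h(u_1,\dots,u_s):=\frac{\deg\pi_*M}{[K':K]}$$
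is the usual height, and does not depend on $K'$. It has the following properties.

\smallskip
(a) $h(u_1,\dots,u_s)\leq\sum h(u_i)$, and $h(F(u_1,\dots,u_s))\leq t\,h(u_1,\dots,u_s)$ for every complex polynomial $F$ of degree $\leq t$.

(b) $h(u_1,\dots,u_s)=h(\sum\la_iu_i)$ for general $\la\in\CC^s$.

(c) If $u\in\hol$, $\bar u=0$ and $[K(u):K]\,h(u)<d$, then $u=0$.

(d) If $P$ is a relation for $\fie$ with $\deg_xP<d$, there is $u\in\hol$ with $\bar u=\fie$, $[K(u):K]\leq\deg_TP$ and $h(u)\leq\deg_xP$.

\smallskip
Properties (a) and (b) are clear from the definition.

For (c), take $K'=K(u)$ and assume $u\neq0$. Then $u$ vanishes along the prime divisor of $S$ whose local ring is $\hol\cap K'$, and this divisor lies over $\Gamma$. The divisor $\pi_*\divi(u)$ is principal, so it has degree zero. Therefore $\deg\pi_*(u)_\infty\geq d$, a contradiction.

For (d), let $P_J$ be the leading coefficient of $P$. It does not vanish on $\Gamma$, so the monic polynomial $P/P_J\in K[T]$ has its coefficients, hence all its roots, in $\hol$. Its reduction has the root $\fie$, so one of its roots $u$ satisfies $\bar u=\fie$. Locally on $\PP^2$, the product of $u$ with an equation of $\divi(P_J)$ is integral. Thus $(u)_\infty\leq\pi^*\divi(P_J)$, and $h(u)\leq\deg P_J$.

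\subsection{Extension to a covering of the plane}
The essential point in the next statement is that neither $\eta$ nor the degree of the covering depends on $N$.

\begin{prop}\label{cover}
Given integers $k\geq2$, $t\geq1$ and a real number $\e>0$, there is $\eta=\eta(k,t,\e)>0$ with the following property. Assume that $2g\geq(\frac1k+\e)d^2$, and let $f:D\ra\PP^N$ be a nonconstant morphism with $\deg f\leq\eta d^2$.

Then there are a normal surface $S$, a finite morphism $\pi:S\ra\PP^2$ of degree $J<k$, and a rational map $\Phi:S\dra\PP^N$ such that:

(i) the closure $Z$ of the image of $\Phi$ contains $f(D)$, and every form of degree $\leq t$ vanishing on $f(D)$ vanishes on $Z$;

(ii) for a general line $\ell$, the curve $D':=\pi^{-1}(\ell)$ is smooth and connected, the morphism $f':=\Phi|_{D'}$ is nonconstant, and $g(D')\leq(J-1)(\deg f'-1)$.
\end{prop}

\begin{proof}
Let $\eta$ be given by Lemma \ref{relation} for $\tau:=1/(4k^3t)$. Write $f=(1:\fie_1:\dots:\fie_N)$ and $\fie_\la:=\sum\la_i\fie_i$. Each $\fie_\la$ has degree at most $\deg f$. By Lemma \ref{relation} and (d) there is $u_\la\in\hol$ with
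$$\bar u_\la=\fie_\la,\qquad[K(u_\la):K]<k,\qquad h(u_\la)\leq\tau d .$$
If $\fie_\la$ is constant we take for $u_\la$ the same constant.

For $z\in\CC$ the element $u_{\la+z\mu}-u_\la-zu_\mu$ has residue class zero, degree less than $k^3$ over $K$, and height at most $3\tau d$. By (c) it is zero. Hence $u_\la=\sum\la_iu_i$, with $\bar u_i=\fie_i$.

Put $K':=K(u_1,\dots,u_N)$. By the theorem of the primitive element, $K'=K(u_\la)$ for general $\la\in\CC^N$. Therefore $J:=[K':K]<k$. Similarly, (b) gives $h(u_1,\dots,u_N)\leq\tau d$. Let $S$ be the normalization of $\PP^2$ in $K'$, and put $\Phi:=(1:u_1:\dots:u_N)$.

The prime divisor of $S$ with local ring $\hol\cap K'$ is mapped by $\Phi$ dominantly to $f(D)$, so $f(D)\subset Z$. If a form $F$ of degree $\leq t$ vanishes on $f(D)$, then $F(1,u_1,\dots,u_N)\in K'$ has residue class zero and height at most $t\tau d<d/k$. By (c) it is zero. This proves (i).

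The curve $D'$ is smooth and connected by Bertini's theorem. Fix a general $\la$. The function $u_\la$ is nonconstant, since $\fie_\la$ is. It is then nonconstant on a general $D'$, because two general such curves meet at general points of $S$. It also separates the points of a general fibre of $\pi$. So $(\pi,u_\la)$ maps $D'$ birationally onto a curve in $\ell\times\PP^1$, whose two projections have degree $J$ and at most $\deg f'$. The genus formula on $\PP^1\times\PP^1$ gives (ii).
\end{proof}

\section{Varieties having only very singular hypersurface models}

\subsection{Almost maximal double locus}

\begin{thm}\label{maximal}
Given $t\geq 3$ and $\e>0$ there is $m_0$, depending only on $t$ and $\e$, with the following property. If $X$ is $(t,m)$-positive with $m\geq m_0$, then every integral hypersurface $Y$ of degree $d$ dominating $X$ satisfies $g(Y)\leq\e d^2$.
\end{thm}

\begin{proof}
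Choose $k\geq2$ with $1/k\leq\e$, let $\eta=\eta(k,t,\e)$, and put $m_0:=\max(1/\eta,2k)$. Assume that $g:=g(Y)>\e d^2$, so that $2g\geq(\frac1k+\e)d^2$.

Let $\Xi$ be as in Lemma \ref{genus}, and let $D$ be the normalization of a very general plane section of $Y$. We get a nonconstant morphism $f:D\ra X$ with $f(D)\not\subset\Xi$, and
$$\deg f\leq\frac{2g-2}m<\frac{d^2}m\leq\eta d^2 .$$
We apply Proposition \ref{cover}. By (i), $Z\subset X$ and $Z\not\subset\Xi$. Hence, for a very general line $\ell$, the curve $f'(D')$ lies in $X$ and not in $\Xi$. Lemma \ref{genus} and (ii) give
$$m\deg f'\leq2g(D')-2<2k\deg f',$$
which contradicts $m\geq2k$.
\end{proof}

\begin{cor}\label{all}
Fix an integer $c$ and a real number $\e>0$. Every smooth projective variety $V$ of positive dimension has a smooth Galois covering $X$, with group $(\ZZ/2)^r$ for some $r$, such that
$$\ci(X)>c,\qquad\rho_{\max}(X)<\e .$$
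In each dimension $n\geq2$ these two inequalities also hold for some simply connected variety, and for some variety of each Kodaira dimension $-\infty,1,\dots,n$.
\end{cor}

\begin{proof}
Apply Theorems \ref{codim} and \ref{maximal} to Example \ref{abelian}, with $r$ large. For $V=\PP^n$ we get a complete intersection of quadrics, which is simply connected if $n\geq2$. For $V=\PP^1$ we get a curve $C$, and the inequalities hold for every variety dominating $C$. Take $C\times\PP^{n-1}$, and $C^\kappa\times E^{n-\kappa}$ for $1\leq\kappa\leq n$, where $E$ is an elliptic curve.
\end{proof}

\begin{rem}
Theorem \ref{maximal} has no analogue in codimension two. Take any hypersurface model of $X$, and intersect the cone over it with a general hypersurface of degree $b$. The result is a complete intersection dominating $X$. The arithmetic genus of its curve section grows quadratically in $b$, and exceeds the geometric genus only by a linear function of $b$.
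\end{rem}

\subsection{Ample divisors and covering gonality}
The {\bf covering gonality} of a variety $W$ is the least integer $k$ such that the curves in $W$ whose normalization has gonality $\leq k$ are not all contained in a meagre subset.

\begin{thm}\label{limit}
Let $W$ be a smooth projective variety of dimension $n+1\geq2$ and covering gonality $k$. Let $A$ be ample on $W$, and let $X_b\in|bA|$ be very general. Then

I) $\limsup_{b\to\infty}\rho_{\max}(X_b)\leq1/k$.

II) If $A=p^*\hol(1)$ for a finite morphism $p:W\ra\PP^{n+1}$ of degree $k$, then $\lim_{b\to\infty}\rho_{\max}(X_b)=1/k$.
\end{thm}

\begin{proof}
I) We may assume $k\geq2$. Fix $\e>0$ and an embedding $W\subset\PP^N$, in which $W$ is defined by equations of degree $\leq t$. Let $\eta=\eta(k,t,\e)$. The curves of gonality less than $k$ lie in a meagre subset $\Xi_W\subset W$. For large $b$ the divisor $X_b$ is smooth and connected, it is not contained in $\Xi_W$, and $K_{X_b}-\eta^{-1}H$ is ample by adjunction.

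Assume that a hypersurface $Y$ of degree $d$ with $\rho(Y)\geq\frac1k+\e$ dominates $X_b$. A very general plane section gives a nonconstant morphism $f:D\ra X_b$ with $f(D)\not\subset\Xi_W$, and with $\deg f\leq\eta d^2$ by Lemma \ref{genus}. In Proposition \ref{cover} we have then $Z\subset W$ and $Z\not\subset\Xi_W$. For a very general line $\ell$, the curve $f'(D')\subset W$ is not contained in $\Xi_W$. But it is dominated by $D'$, so its gonality is at most $J<k$. This is a contradiction.

II) For large $b$ the divisor $bA$ is very ample. A general member through a general point $w$ then misses the other points of the fibre of $p$ through $w$. Hence $p$ maps $X_b$ birationally onto a hypersurface $Y_b$, of degree $bA^{n+1}=bk$. A general plane section of $Y_b$ is birational to the smooth curve cut out on $X_b$ by the pull backs of $n-1$ general hyperplanes. Therefore
$$2g(Y_b)-2=\big(K_W+(b+n-1)A\big)\cdot bA^n=kb^2+O(b),$$
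and $\rho(Y_b)$ tends to $1/k$.
\end{proof}

\begin{example}
Every $k\geq2$ occurs in II), for every $n$. Let $p:W\ra\PP^{n+1}$ be the cyclic covering $z^k=F(x)$, where $F$ defines a smooth hypersurface of degree $ks$ and $s\geq n+2$. The line bundle $H:=p^*\hol(s)$ is very ample, and $K_W-(k-2)H=p^*\hol(s-n-2)$ is effective. By \cite[Theorem 1.10]{BDELU}, if $K_W-jH$ is effective for a very ample $H$ and an integer $j\geq0$, then the covering gonality is at least $j+2$. Here it is therefore at least $k$, and the inverse images of lines show that it equals $k$.

In particular the constant $1/k$ in Proposition \ref{cover} cannot be lowered.
\end{example}

The bound of Theorem \ref{codim} is finite for each given $X$, because Proposition \ref{descent} needs one equation whose degree is large compared with the slope. This leaves the following problem.

\begin{question}
Is there a variety with $\ci(X)=\infty$ in dimension $n\geq 2$? Is there a curve which is not dominated by any smooth complete intersection curve?
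\end{question}

\end{document}
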